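\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hit}{Hit}

\title{Holonomy of hyperk\"ahler metrics on Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
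\subjclass[2020]{53C26, 53C29, 14H70, 14D07}

\begin{document}

\begin{abstract}
Baraglia (2016) proved that Hitchin's metric on the moduli space of fixed-determinant Higgs bundles has holonomy $\Sp(n)$, when the rank and degree are coprime and the genus is at least three. We obtain this conclusion for every simple group, every topological type and every genus at least two, and extend it to meromorphic Higgs bundles. The proof applies to any compatible hyperk\"ahler metric defined near a single smooth Hitchin fibre.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The holonomy group of a hyperk\"ahler manifold of real dimension $4n$ is contained in $\Sp(n)$. By Berger's theorem, its neutral component is the whole of $\Sp(n)$ unless the metric is locally a product. For compact manifolds one decides between these alternatives by counting holomorphic forms. No such criterion is available for the moduli spaces of gauge theory, which are non-compact and often singular.

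Among the most studied of these is the moduli space of $G$-Higgs bundles on a curve $X$, with the metric constructed by Hitchin in \cite{hit1}. It is also an algebraic completely integrable system (\cite{hit2}). If the Higgs field is allowed poles along a divisor $D$, one obtains a Poisson integrable system (\cite{bot}, \cite{mar}). Hyperk\"ahler metrics on its symplectic leaves have been constructed in \cite{kon}, \cite{nak} for simple poles, and in \cite{bb} for poles of higher order.

Baraglia (\cite{bar}, Section 7) determined the holonomy for vector bundles with fixed determinant, assuming that $D=0$, that $X$ has genus at least three, and that the rank and degree are coprime. The moduli space is then smooth and complete, and he analyses parallel endomorphisms along the submanifold of stable bundles with zero Higgs field. We are not aware of a corresponding result in the meromorphic case beyond real dimension four, or for other groups. In these cases that submanifold may be empty, and the smooth locus may be incomplete.

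We show here that the holonomy is dictated by the integrable system alone. Let $G$ be simple, of rank $l$, with invariant polynomials of degrees $d_1,\ldots,d_l$. Let $X$ have genus $g$, and assume that $L=K_X(D)$ has degree $d>0$. Denote the Hitchin map by $\Hit:\cM\to\cB$, and set
\[
\cB=\bigoplus_i H^0(X,L^{d_i})\ \supset\ V=\bigoplus_i H^0(X,L^{d_i}(-D)),\qquad n=\dim V .
\]
The symplectic leaves of maximal rank have complex dimension $2n$ and lie over the cosets $B$ of $V$. We call $b\in\cB$ \emph{generic} if its discriminant has only simple zeros, none of them on $D$. The word \emph{general} refers to an unspecified dense Zariski open set.

\begin{thma}
Let $n\geq 2$ and let $B\subset\cB$ be a coset of $V$. Assume one of the following:
\begin{enumerate}
\item[(a)] $D$ is reduced or zero, and $G$ is not of type $B_2$ or $G_2$ if $(g,\deg D)=(0,3)$;
\item[(b)] $g\geq 2$ and $B$ contains a generic point;
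\item[(c)] $g\leq 1$, $l\geq 2$, $d\geq 4$ and $B$ is general.
\end{enumerate}
Let $U\subset B$ be a ball over whose points $\Hit$ is smooth, and $Y$ a connected component of $\Hit^{-1}(U)$. Consider any hyperk\"ahler structure $(I,J,K)$ on $Y$ for which $I$ is the given complex structure and the Hitchin fibres are Lagrangian for $\omega_J+i\omega_K$. Then its holonomy group and its restricted holonomy group are equal to $\Sp(n)$.

In particular, for $g\geq 2$, Hitchin's metric on the smooth locus of each component of the moduli space of $G$-Higgs bundles has holonomy $\Sp\left((g-1)\dim G\right)$.
\end{thma}

In case (a) there is no condition on the eigenvalues of the residues, so nilpotent residues are allowed. In the two excluded systems the fibres of the nilpotent leaf have constant periods, see Section \ref{kernel}. We make no claim about poles of higher order outside (b) and (c).

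The derivative of the period map at $b$ is a cubic form $c_b$ on $V$, the \emph{Donagi--Markman cubic} (\cite{dm}). Write $\ker c_b$ for the set of $u\in V$ with $c_b(u,\cdot,\cdot)=0$. The \emph{centroid} of $c_b$ (its centre, in the terminology of \cite{har}) is the space of $a\in\mathrm{End}(V)$ such that $c_b(au,v,w)=c_b(u,av,w)$ for all $u,v,w$. Its idempotents correspond to the ways of writing $c_b$ as a sum of two cubics in independent variables.

\begin{thmb}
Let $d\geq 4$ and let $b\in\cB$ be generic. If $g\leq 1$, assume also that $l\geq 2$ and that $b$ is general. Then $\ker c_b$ is zero for $D\neq 0$ and is spanned by the Euler vector for $D=0$. The centroid of $c_b$ is $\CC\cdot\mathrm{id}+\mathrm{Hom}(V,\ker c_b)$.
\end{thmb}

As a by-product, the pre-potentials of these systems do not satisfy the generalised WDVV equations. Those equations hold for many Seiberg--Witten systems, and were found to fail for the elliptic Calogero--Moser system in \cite{mmm}.

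We start from the residue formula for $c_b$, due to Balduzzi and Pantev for $D=0$ (\cite{bal}) and to Bruzzo and Dalakov in general (\cite{bd}). We rewrite it using the Frobenius multiplication on $\ft/W$. Algebras of this kind were combined with residue formulae for the Toda systems in \cite{iy}. The new expression still makes sense at \emph{cyclic points} of $\cB$, where only the top invariant is non-zero, and there it can be analysed by multiplying sections of line bundles on $X$. Theorem B follows from a Koszul argument in the style of \cite{gl}. For Theorem A we show that a local splitting of the metric splits the variation of Hodge structures (VHS). In cases (b) and (c) this contradicts Theorem B. In case (a) we scale the residues to zero, and the limiting splitting is incompatible with the $\CC^\times$-action.

Section \ref{hitchin} recalls the VHS of the Hitchin system and its cubic. Section \ref{frobenius} introduces the Frobenius algebras, and Section \ref{cyclic} deals with cyclic points. The two theorems are proved in Section \ref{proofs}.

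\subsection*{Notation and conventions}
We write $K=K_X$ and often omit tensor signs between line bundles. The Cartan subalgebra $\ft$ carries a $W$-invariant scalar product $(\ ,\ )$, positive on $\ft_\RR$. The degrees are ordered as $2=d_1\leq\ldots\leq d_l=h$, and $m_i=d_i-1$. Each of $2$ and $h$ occurs once, and $\sum m_i=lh/2$. We put $M=L^h(-D)=KL^{h-1}$, so that
\[
V=\bigoplus_i H^0(KL^{m_i}),\qquad 2n=l(2g-2+hd).
\]
Away from $D$ all these bundles are trivialised by powers of $dx$, for a local coordinate $x$, and a prime denotes $d/dx$. Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(M)] If $\deg N_1\geq 2g+1$ and $\deg N_2\geq 2g$, then $H^0(N_1)\otimes H^0(N_2)\to H^0(N_1N_2)$ is onto (\cite{mum}, Theorem 6).
\item[(R)] Let $q\in H^0(P)$ have reduced zero divisor $Z$. Then $y\in H^0(N|_Z)$ extends to a section of $N$ if and only if $\sum_{Z} ys/q'=0$ for all $s\in H^0(KPN^{-1})$. This is Serre duality.
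\end{enumerate}

\section{The Hitchin system and its cubic}\label{hitchin}
\subsection{Abelianisation}\label{abel}
Let $\chi=(t^1,\ldots,t^l):\ft\to\CC^l$ be given by homogeneous generators of $\CC[\ft]^W$, and let $\fD$ be the product of all roots, as a polynomial in the $t^i$. The \emph{cameral cover} of $b\in\cB$ is the curve $\widetilde X_b=\{\chi(\lambda)=b\}$ in the total space of $\ft\otimes L$, where $\lambda$ is the tautological section. It is branched at the zeros of $\fD(b)$.

Each $L^{d_i}$ has degree at least $2g$, so is globally generated, and generic points exist by Bertini's theorem. For such $b$ the curve $\widetilde X_b$ is smooth. We set
\[
H_b=H^1(\widetilde X_b,\ft_\RR)^W,\qquad F_b=H^0(\widetilde X_b,\ft\otimes K_{\widetilde X_b})^W\subset H_b\otimes\CC .
\]
This is a real VHS of weight one, polarised by the form $Q$ obtained from cup product and $(\ ,\ )$. The components of $\Hit^{-1}(b)$ are torsors over the neutral component of the generalised Prym variety of $\widetilde X_b$, and their first cohomology with real coefficients is this VHS (\cite{fal}, \cite{dg}; see also \cite{bd}, Section 5).

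The non-generic points form a hypersurface. Let $\cB^\circ$ be the complement of those of its components around which $H$ has non-trivial monodromy. The local system extends to $\cB^\circ$. So does the polarised VHS, by the removable singularity theorem for maps to the Siegel domain. The action $t\cdot b=(t^{d_i}b_i)$ of $\CC^\times$ does not change the cover, so it preserves $\cB^\circ$ and the VHS. If the proper map $\Hit$ is smooth over $b$, then $b\in\cB^\circ$, and by continuity the VHS of the fibres near $b$ is still $H$.

\subsection{The residue formula}
For $v\in V$, differentiate $\lambda$ in the direction $v$, keeping the point of $X$ fixed. This gives the $\ft$-valued form
\[
\fii_b(v)=\partial_v\lambda=(d\chi_\lambda)^{-1}(v).
\]
For generic $b$, the map $\fii_b$ is an isomorphism $V\to F_b$. Indeed, $d\chi$ identifies the sheaf of invariant holomorphic $\ft$-valued forms with $\bigoplus L^{d_i}(-D)$. This is clear where the cover is unramified. At a ramification point we can write $x=z^2$ and $\chi(y,\mathbf{s})=(y^2,\mathbf{s})$, with $y(\lambda)$ a unit times $z$. The invariant forms are $(f_0(x)dz,\mathbf{f}(x)dx)$, and $2y\,dz$ is a unit times $dx$.

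The cubic is $c_b(u,v,w)=Q(\nabla_u\fii(v),\fii(w))$, with $\nabla$ the Gauss--Manin connection. Thus $\ker c_b$ is the kernel of the differential of the period map along $V$. We ignore a non-zero constant factor throughout. The formula of \cite{bal} and \cite{bd}, Theorem A, reads
\begin{equation}\label{bp}
c_b(u,v,w)=\sum_{p}\Res^2_p\left(\frac{\partial_u\fD(b)}{\fD(b)}\,\big(\fii(v),\fii(w)\big)\right).
\end{equation}
Here $p\in X$ runs over the branch points, and $\Res^2_p$ is the coefficient of $dx^2/(x-x_p)^2$.

Since \cite{bd} assumes that $L^2$ is very ample, we recall why (\ref{bp}) needs only the genericity of $b$. By the reciprocity law, $c_b$ is the sum of the residues of $(\int\partial_w\lambda,\partial_u\partial_v\lambda)$ at the ramification points. Near a point on the mirror of the root $\alpha$, write $x-x_p=z^2$ and $\alpha(\lambda)=(\gamma z+O(z^3))dx$. The component of $\lambda$ along the mirror is holomorphic in $(x,b)$ and contributes nothing. The residue is therefore
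\[
\frac{\gamma^2}{2(\alpha,\alpha)}\,\partial_ux_p\,\partial_vx_p\,\partial_wx_p ,
\]
which is $-2$ times the $p$-th term of (\ref{bp}). There are $|W|/2$ such points over each $p$.

\subsection{Subvariations}\label{sub}
Suppose that over a ball in a coset of $V$ there is a real sub-VHS, different from $0$ and $H$. The $Q$-orthogonal projector $\Pi$ onto it is flat and preserves $F$. As $F$ is Lagrangian, $c(u,v,w)=Q(\nabla_us,\fii(w))$ for \emph{any} section $s$ of $F$ with value $\fii(v)$ at the given point. Replacing $s$ by $\Pi s$, we see that $\fii^{-1}\Pi\fii$ is an idempotent in the centroid, different from $0$ and $\mathrm{id}$.

\section{Frobenius algebras}\label{frobenius}
\subsection{The orbit space}
We take the $t^i$ to be the flat generators of \cite{sys}, and put $\partial_i=\partial/\partial t^i$. By \cite{dub}, Lecture 4, the tangent bundle of $\ft/W=\CC^l$ has a commutative associative product with the following properties.
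\begin{enumerate}
\item The unit is $e=\partial_l$, and the coefficient of $\partial_k$ in $\partial_i\partial_j$ is a weighted-homogeneous polynomial of degree $h+d_k-d_i-d_j$.
\item There is a constant non-degenerate symmetric form $\eta$ with $\eta(v,w)=\theta(vw)$, where $\theta=\eta(e,\cdot)$. One has $\eta_{ij}=0$ unless $m_i+m_j=h$.
\item Let $E=\sum (d_i/h)t^i\partial_i$. Away from $\{\fD=0\}$ the metric induced by $(\ ,\ )$ is $\theta(E^{-1}vw)$. Equivalently, multiplication by $E$ sends the $\eta$-gradients of the $t^i$ to their gradients for $(\ ,\ )$. Its determinant is a non-zero multiple of $\fD$.
\end{enumerate}

Consider a smooth point of $\{\fD=0\}$. Multiplication by $E$ has corank one there. Its image is the tangent hyperplane, because gradients of invariant functions are tangent to the mirrors. Since $E$ is not invertible, $e$ is not in this image. Hence $\partial_l\fD\neq 0$, and zero is a simple eigenvalue, as $\partial_l$ applied to the operator $E$ is the identity.

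Near the point we thus have a simple eigenvalue $\rho$, which is a local equation of $\{\fD=0\}$. We also have an idempotent $\epsilon$ and a character $\ell$ with $v\epsilon=\ell(v)\epsilon$ and $\ell(E)=\rho$. Non-degeneracy of $\eta$ gives $\theta(\epsilon)\neq 0$. Along $\{\fD=0\}$ one has $\ell=d\rho$, since both forms have the same kernel and take the value $1$ on $e$.

\subsection{The cubic as a trace}
By (1), any $b\in\cB$ makes
\[
\cA=\bigoplus_i L^{d_i-h}\,\partial_i
\]
into a sheaf of $\cO_X$-algebras, with a trace $\theta:\cA\to L^{2-h}$ and a section $E=E(b)$ of $\cA L^h$. We put $V_k=H^0(\cA M^k)$. Then $V_1=V$, and $\bigoplus V_k$ is a graded algebra.

\begin{proposition}\label{waring}
For generic $b$,
\[
c_b(u,v,w)=\sum_p\frac{\theta(\epsilon_p)}{\rho'(p)^2}\,\ell_p(u)\ell_p(v)\ell_p(w),
\]
where $p$ runs over the branch points and $\rho,\epsilon,\ell$ are pulled back by $b$.
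\end{proposition}
\begin{proof}
Take $x_p=0$. The polar part of $\partial_u\fD/\fD$ is $\ell_p(u)/(\rho'(p)x)$. By (3), that of $(\fii(v),\fii(w))$ is $\theta(\epsilon_p)\ell_p(v)\ell_p(w)dx^2/(\rho'(p)x)$. Now apply (\ref{bp}).
\end{proof}

For generic $b$ the quotient $\cA/(E)$ is a copy of $\CC$ at each branch point, and the $\ell_p$ are the quotient maps.

\section{Cyclic points}\label{cyclic}
\subsection{Extension of the cubic}
A \emph{cyclic point} is a point $o=(0,\ldots,0,q)\in\cB$, where $q\in H^0(L^h)$ has simple zeros. There $E=qe$, and $\fD(o)$ is a non-zero multiple of $q^l$.

\begin{proposition}\label{extension}
A cyclic point $o$ has a neighbourhood $\cU\subset\cB^\circ$ over which $\fii$ extends to a holomorphic isomorphism $V\otimes\cO_\cU\simeq F$. The cubic extends with it, and
\begin{equation}\label{cyc}
c_o(u,v,w)=\sum_{p\in Z}\frac{\theta(uvw)(p)}{q'(p)^2},
\end{equation}
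where $Z$ is the set of zeros of $q$ outside $D$.
\end{proposition}
\begin{proof}
Remove a small open disk around each zero of $q$, and call the remaining surface $X^\circ$. For $b$ in a small ball $\cU$ about $o$, the cameral cover is unramified over $X^\circ$. It defines a local system $\TT$ on $X^\circ$ with fibre $\ft_\RR$, independent of $b$.

At $o$ we have $\lambda=q^{1/h}\xi$, where $\chi(\xi)=(0,\ldots,0,1)$, and $d\chi_\xi$ is invertible. The monodromy $\sigma\in W$ around a boundary circle satisfies $\sigma\xi=\zeta\xi$, with $\zeta$ a primitive $h$-th root of unity. Differentiating $\chi\circ\sigma=\chi$ at $\xi$ shows that the eigenvalues of $\sigma$ are the $\zeta^{-m_i}\neq 1$. So $\TT$ has no cohomology on $\partial X^\circ$, and
\[
H^\circ:=H^1(X^\circ,\partial X^\circ;\TT)=H^1(X^\circ,\TT)
\]
is a symplectic space of dimension $l(2g-2+hd)=2n$.

For generic $b\in\cU$, the composition $H^\circ\to H_b\to H^\circ$ of extension by zero and restriction is the identity. As $\dim H_b=2n$, both maps are symplectic isomorphisms. The class of $\fii_b(v)|_{X^\circ}$ in $H^\circ\otimes\CC$ is holomorphic in $b$ on all of $\cU$.

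At $b=o$, the components of $\fii_o(v)$ near a zero of $q$ are holomorphic multiples of $x^{-m_i/h}dx$. They are thus holomorphic on the normalisation of $\widetilde X_o$, where $x=z^h$. By the Riemann bilinear relations on this normalisation, $\fii_o$ embeds $V$ as a positive Lagrangian subspace. The same then holds near $o$, which proves the first claim.

On each disk choose a frame $dx/\delta$ of $L$, with $\delta$ a local equation of $D$. In this frame $b'=\sum b_i'\partial_i$ is close to $q'e$, so it is invertible in $\cA$ if the disk and $\cU$ are small. For generic $b\in\cU$, Proposition \ref{waring} and the equality $\ell_p(b')=\rho'(p)$ give
\[
c_b(u,v,w)=\sum_{\text{disks}}\frac{1}{2\pi i}\oint\theta\left(uvw\,E^{-1}(b')^{-1}\right)\frac{dx}{\delta^2}.
\]
The factor $\delta^{-2}$ appears because the terms in Proposition \ref{waring} take values in $L^2K^{-2}$. It creates no pole, as $\delta^3$ divides $uvw$. As $b\to o$, the integrand tends to $\theta(uvw)dx/(qq'\delta^2)$. This is regular at the points of $D$, and (\ref{cyc}) follows.
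\end{proof}

\subsection{The kernel on the nilpotent leaf}\label{kernel}
Let $D$ be reduced and $n\geq 2$. Then $(h-1)d\geq 2$, so $M$ is globally generated. A general $q\in H^0(M)$ has simple zeros as a section of $L^h$, and so defines a cyclic point $o\in V$. The set $Z$ is then the divisor of $q$ as a section of $M$.

For $G=SL_r$, $D=0$ and $g\geq 3$, the Kodaira--Spencer map of the Hitchin fibration was studied in \cite{bar}, Section 4. We need the following statement.

\begin{proposition}\label{ker}
Under assumption (a) of Theorem A, $\ker c_o=\CC\cdot E$.
\end{proposition}
\begin{proof}
By (\ref{cyc}), $E=qe$ is in the kernel. Let $u=\sum u_i\partial_i\in\ker c_o$, and put $u^j=\sum_i\eta_{ij}u_i$. It is enough to show that every $u^j$ vanishes on $Z$. For then $u^j/q\in H^0(L^{1-m_j})$, so $u^j=0$ for $j>1$ and $u^1\in\CC q$, that is, $u\in\CC E$.

Evaluating $c_o(u,\cdot,\cdot)$ on $ve$ and $w\partial_j$ gives
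\begin{equation}\label{test}
\sum_Z\frac{u^j}{q'}\cdot\frac{vw}{q'}=0,\qquad v\in H^0(M),\quad w\in H^0(KL^{m_j}).
\end{equation}
Suppose that $m_jd\geq 2$ and $(h-1)d\geq 3$. By (M) the products $vw$ span $H^0(MKL^{m_j})$. By (R), $u^j/q'$ then extends from $Z$ to a section of $L^{-m_j}$, and so vanishes. As $n\geq 2$, only four cases remain.

\emph{Case $g=1$, $j=1$.} Trivialise $K$ and take $w=1$ in (\ref{test}). By (R), $u^1/q'$ is constant on $Z$. The residue theorem for $(u^1/q)dx$ gives $\sum_Z u^1/q'=0$, so the constant is zero.

\emph{Case $g=1$, $d=1$, type $A_2$, $j=2$.} Here $u^2\in H^0(KL)$ is a constant. The previous argument shows that the form $\sum_Z vw/q'^2$ on the two-dimensional space $H^0(M)$ has kernel $\CC q$. It is therefore non-zero, and (\ref{test}) forces $u^2=0$.

\emph{Case $g=2$, $D=0$, type $A_1$.} All quadratic differentials are invariant under the hyperelliptic involution. So $Z$ consists of two conjugate pairs, and conjugate points contribute equally to (\ref{cyc}). Hence $c_o$ is a sum of the cubes of two independent linear forms, which are non-zero multiples of the evaluations at these pairs. Both vanish on $u$.

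\emph{Case $g=0$, $d=1$, $j=1$.} Our assumptions give $l\geq 3$. We already know that $u^k=0$ for $k>1$, so $u=u_le$. Choose $1<i,k<l$ with $\eta_{ik}\neq 0$. The bundles $KL^{m_i}$ and $KL^{m_k}$ on $\PP^1$ have non-negative degrees, so products of their sections span $H^0(K^2L^h)=H^0(MKL)$. Evaluating $c_o(u,\cdot,\cdot)$ on these two summands, we conclude by (R) as before.
\end{proof}

In the excluded cases $g=0$, $d=1$, $l=2$, we have $V=H^0(M)e$ and $\theta(e)=0$. The general point of $V$ is then cyclic, and its cubic vanishes by (\ref{cyc}).

\section{Proof of Theorems A and B}\label{proofs}
\subsection{A Koszul calculation}
Let $b$ be generic or cyclic. By Propositions \ref{waring} and \ref{extension}, $c_b(u,v,w)=\tau(uvw)$ for a functional $\tau$ on $V_3$ which factors through reduction modulo $E$. The same is true for every cubic arising from the centroid.

\begin{lemma}\label{koszul}
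Let $d\geq 4$, and assume $l\geq 2$ if $g\leq 1$. If $a$ is in the centroid of $c_b$, then $c_b(au,v,w)=\tau_a(uvw)$ for a functional $\tau_a$ on $V_3$ which factors through reduction modulo $E$.
\end{lemma}
\begin{proof}
Let $\cK$ be the kernel of $H^0(M)\otimes\cO_X\to M$. As $\deg M\geq 2g+2$, it is semi-stable of slope greater than $-2$ (\cite{but}, Theorem 1.2). For $r\leq 2$ and $k\geq 1$, the bundle $\Lambda^r\cK\otimes\cA M^k$ is therefore a sum of semi-stable bundles of slope greater than $2g-2$, and its $H^1$ vanishes.

Let $\cN$ be the kernel of $V\otimes\cA\to\cA M$. The subspace $H^0(M)e\subset V$ already generates $\cA M$, so there is an exact sequence of locally free $\cA$-modules
\[
0\longrightarrow\cK\otimes\cA\longrightarrow\cN\longrightarrow\left(V/H^0(M)e\right)\otimes\cA\longrightarrow 0 .
\]
Hence $H^1(\Lambda^r_\cA\cN\otimes M^k)=0$ in the same range. Taking $r=1$, we see that $V\otimes V_k\to V_{k+1}$ is onto. Taking $r=2$ and using
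\[
0\longrightarrow\Lambda^2_\cA\cN\otimes M\longrightarrow\Lambda^2V\otimes\cA M\longrightarrow\cN\otimes M^2\longrightarrow 0,
\]
we see that the kernel of $V\otimes V_2\to V_3$ is spanned by the tensors $u\otimes vw-v\otimes uw$.

The functional $u\otimes s\mapsto\tau((au)s)$ kills these tensors, since $a$ is in the centroid. It descends to a functional $\tau_a$ on $V_3$.

Finally, $N=M^2L^{-h}=K^2L^{h-2}$ has degree at least $2g$. By (M), the space $E\cdot H^0(\cA MN)$ of elements of $V_3$ divisible by $E$ is spanned by the products $Esu$, with $s\in H^0(N)$ and $u\in V$. On these, $\tau_a(Esu)=\tau((au)Es)=0$.
\end{proof}

\subsection{Proof of Theorem B}
\subsubsection{Genus at least two.}
We have $\cA M^2L^{-h}=\bigoplus K^2L^{m_i-1}$, which has no $H^1$. So $V_2$ surjects onto the sections of $\cA M^2$ modulo $E$. As $V\otimes V\to V_2$ is onto, the quadratic forms $\ell_p^2$ on $V$ are linearly independent. By Proposition \ref{waring},
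\[
\ker c_b=\bigcap_p\ker\ell_p=E\cdot H^0(\cA(-D)).
\]
This is $\CC E$ for $D=0$, and zero otherwise.

Let $a$ be in the centroid. By Lemma \ref{koszul}, $c_b(a\,\cdot,\cdot,\cdot)$ is a linear combination of the $\ell_p^3$. Comparing coefficients of $\ell_p^2$ gives $\ell_p\circ a=\kappa_p\ell_p$ for some numbers $\kappa_p$. We must show that they are all equal.

For $s\in H^0(\cA ML^{h-1})$, the expression $\theta(E^{-1}s)$ is a meromorphic $1$-form on $X$. Its residues are $r_p(s)=\theta(\epsilon_p)\ell_p(s)/\rho'(p)$. Let $S$ be the span of the products $vf$, with $v\in V$ and $f\in H^0(L^{h-1})$. The residue theorem, applied to $vf$ and to $(av)f$, gives
\[
\sum_p r_p(s)=\sum_p\kappa_pr_p(s)=0,\qquad s\in S.
\]
So it suffices to check that the image of $S$ modulo $E$ has codimension at most one.

If $\deg L^{h-1}\geq 2g$, then $S=H^0(\cA ML^{h-1})$ by (M), and the codimension is at most $h^1(\bigoplus KL^{m_i-1})=1$. Otherwise $h=2$, $\deg D\leq 1$ and $g\geq 3$. Green's lemma (\cite{gre}, Theorem 4.e.1) says that $H^0(K)\otimes H^0(N)\to H^0(KN)$ is onto whenever $h^1(NK^{-1})\leq g-2$. For $N=KL$ it gives $S\supset H^0(K^2L)$, and the codimension is at most $h^1(K(-D))=1$.

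\subsubsection{Genus zero or one.}
Here $D\neq 0$ and $h\geq 3$. The two assertions are conditions of maximal rank on linear maps which depend linearly on $c_b$. Now $c_b$ is algebraic on the generic locus and continuous at cyclic points. So we may check both assertions at a cyclic point with $q\in H^0(L^h)$ general. The zero divisor $Z$ of such a $q$ misses $D$.

Suppose that $y\in H^0(\cA M|_Z)$ satisfies $\sum_Z\theta(ys)/q'^2=0$ for all $s\in V_2$. With the notation of Section \ref{kernel}, (R) shows that $y^j/q'$ extends to a section of $K^{-1}L^{1-m_j}$. This bundle has negative degree for $j>1$. Hence
\begin{equation}\label{perp}
y\in q'\cdot H^0(K^{-1})|_Z\cdot e .
\end{equation}

Let $u\in\ker c$. Then (\ref{perp}) applies to $u|_Z$, so $u=u_le$ for degree reasons. If $g=1$, then $u_l/q'$ is constant on $Z$ with sum zero. So $u_l\in\CC q$, and $u_l=0$ because it vanishes on $D$. If $g=0$, regard $q$ as a binary form. Then (\ref{perp}) says that $u_l=Aq$ for some $A\in\mathfrak{gl}_2$. A non-zero $A$ acts on $H^0(L^h)$ with corank at most one. Thus $Aq|_D=0$ imposes at least $\deg D-1\geq 5$ conditions on $q$. Since $\dim\PP(\mathfrak{gl}_2)=3$, a general $q$ satisfies them for no such $A$. So $\ker c=0$ in both cases.

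Let $a$ be in the centroid. By Lemma \ref{koszul} and the non-degeneracy of $\eta$, there is a section $\kappa=\sum\kappa_i\partial_i$ of $\cA|_Z$ with $\tau_a(s)=\sum_Z\theta(\kappa s)/q'^2$. Then (\ref{perp}) applies to $au-\kappa u$. Consequently, for $i<l$ and $u\in V$, the $i$-th component of $\kappa u$ extends to a section of $KL^{m_i}$.

Take $u=f\partial_1$, with $f\in H^0(KL)$. On $Z$ we have $b=0$, so $\partial_i\partial_1=0$ for $i<l$, by homogeneity. Thus $\kappa_lf$ extends to some $\tilde f\in H^0(KL)$. Each $\tilde f_1f_2-f_1\tilde f_2$ vanishes on $Z$, and hence identically, as $\deg K^2L^2<hd$. So $\tilde f/f$ is a rational function independent of $f$. Multiplication by it preserves $H^0(KL)$, so it is constant. Since $KL$ is globally generated, $\kappa_l$ is constant on $Z$.

Next take $u=fe$, with $f\in H^0(M)$, and let $i<l$. As $\kappa_if$ extends, (R) gives $\sum_Z\kappa_ifs/q'=0$ for all $s\in H^0(L^{h-m_i})$. By (M) and (R), $\kappa_i$ extends to a section of $L^{d_i-h}$, and so vanishes. Thus $\kappa$ is a scalar, and $a=\kappa$ because $\ker c=0$. \qed

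\medskip
We can now justify the remark on the WDVV equations. Let $D\neq 0$, and let $C_i$ be the matrices of third derivatives of the pre-potential on $B$, so that they represent the contractions of $c_b$ with a basis of $V$. The equations $C_iC_k^{-1}C_j=C_jC_k^{-1}C_i$ say that each $C_k^{-1}C_i$ lies in the centroid. By Theorem B the $C_i$ would all be proportional, contradicting $\ker c_b=0$. For $D=0$ the same argument applies to $V/\CC E$.

\subsection{Local irreducibility}
\begin{proposition}\label{irred}
Under the assumptions of Theorem A, put $B^\circ=B\cap\cB^\circ$. On a dense open subset of $B^\circ$, the differential of the period map has kernel of dimension at most one. Over any ball in $B^\circ$, the only real sub-VHS of $H$ are $0$ and $H$.
\end{proposition}
\begin{proof}
If $D$ is reduced, then (b) and (c) each imply (a). If it is not, then $d\geq 4$ and the conclusion of Theorem B holds at some point of $B$. It then holds on a dense open subset of $B$, and we are done by Section \ref{sub}.

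So assume (a), and write $B=b_0+V$. Choose a cyclic point $o\in V$ as in Section \ref{kernel}, and a ball $\cU$ as in Proposition \ref{extension}. By Proposition \ref{ker} we may assume that $\dim\ker c_b\leq 1$ on $\cU$. Let $U_0\subset V$ be a smaller ball about $o$. For small $t\neq 0$,
\[
U_t=t\cdot b_0+U_0\ \subset\ \cU\cap (t\cdot B^\circ).
\]
Scaling identifies the VHS on $B^\circ$ and on $t\cdot B^\circ$, and $B^\circ$ is connected. This gives the first claim.

Suppose there is a sub-VHS of rank $2k$, with $0<k<n$, over some ball. A real subspace of dimension $2k$ is a Hodge substructure exactly when its complexification meets $F$ in dimension at least $k$. This is a closed analytic condition, so it holds on the whole universal cover of $B^\circ$. For each small $t\neq 0$ we obtain a $Q$-orthogonal projector $\Pi_t$ of $H^\circ$, of rank $2k$, which preserves $F_b$ for all $b\in U_t$.

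The projector $\Pi_t$ is orthogonal for the Hodge norm at $t\cdot b_0+o$, and these norms converge to the Hodge norm at $o$. Along a sequence $t\to 0$, the $\Pi_t$ therefore converge to a $Q$-orthogonal projector $\Pi$ of rank $2k$. It preserves $F_b$ for all $b\in U_0$. By Section \ref{sub}, $a_b=\fii_b^{-1}\Pi\fii_b$ is an idempotent in the centroid of $c_b$.

For $b\in U_0$ the vector $E(b)$ lies in $V$. It is tangent to the $\CC^\times$-orbit, so it spans $\ker c_b$. The centroid preserves the kernel, so $a_bE$ is either $0$ or $E$. Replacing $\Pi$ by $1-\Pi$ if necessary, we have $a_bE=0$ on all of $U_0$.

By Euler's identity, $\fii_b(hE)$ is the class of $\lambda$ on $X^\circ$. Thus $\Pi[\lambda]=0$ identically on $U_0$. Differentiating gives $\Pi\fii_b(v)=0$ for all $v\in V$. So $\Pi$ kills $F_b$, and being real, it is zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}
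Shrinking $U$ can only decrease the restricted holonomy group. So we may assume that the kernel of the differential of the period map has dimension at most one throughout $U$. Put $\Omega=\omega_J+i\omega_K$. Each fibre $P$ of $Y\to U$ is a complex torus, and we have the sequence
\begin{equation}\label{normal}
0\longrightarrow T_P\longrightarrow T_Y|_P\longrightarrow V\otimes\cO_P\longrightarrow 0 .
\end{equation}
A vector in $V$ which lifts to a holomorphic section of $T_Y|_P$ has zero Kodaira--Spencer class. Hence such vectors form a space of dimension at most one.

\emph{The metric is not flat.} Otherwise $T_Y|_P$ is a unitary flat bundle on a compact K\"ahler manifold, and all its holomorphic sections are parallel. Then the trivial subbundle $T_P$ is parallel, and its orthogonal complement splits (\ref{normal}) holomorphically. This is impossible for $n\geq 2$.

\emph{The restricted holonomy representation is irreducible.} Suppose it is not. By the local form of de Rham's theorem (\cite{kn}, Chapter IV, Theorem 5.4), it is the sum of a trivial representation and of non-trivial irreducible ones, on which distinct factors of the group act. The latter summands are preserved by $I,J,K$ and permuted by the full holonomy group. Replace $Y$ by a finite \'etale cover, which changes the fibres by an isogeny. The orthogonal projection onto one of these summands is then a parallel endomorphism $A\neq 0,\mathrm{id}$ of $T_Y$. It is holomorphic, and $\Omega(A\,\cdot,\cdot)=\Omega(\cdot,A\,\cdot)$.

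For holomorphic vector fields $\xi,\xi'$ on $P$, the function $\Omega(A\xi,\xi')$ is constant, and it is skew-symmetric in $\xi,\xi'$. Since $P$ is Lagrangian, it depends on $\xi$ only through the image of $A\xi$ in $V$. These images span at most a line. A skew form of rank at most one is zero, so $A$ preserves $T_P$. The map induced on the normal bundle is the transpose of $A|_{T_P}$, so $\mathrm{rk}\,A=2\,\mathrm{rk}(A|_{T_P})$. Thus $A$ induces a complex-linear projector $A_P\neq 0,\mathrm{id}$ of
\[
H^0(P,T_P)=H_1(P,\RR).
\]

The forms $\omega_I$ and $\omega_A=\omega_I(A\,\cdot,\cdot)$ are parallel, hence closed. Their classes in $H^2(P,\RR)$ are therefore flat for the Gauss--Manin connection. Averaging over translations of $P$ shows that $[\omega_A]=[\omega_I](A_P\,\cdot,\cdot)$ as skew forms on $H_1(P,\RR)$, and $[\omega_I]$ is non-degenerate. So $A_P$ is flat. Its image is a proper non-zero real sub-VHS, contradicting Proposition \ref{irred}.

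The metric is thus locally irreducible. It is not locally symmetric, since a Ricci-flat locally symmetric metric is flat. By Berger's theorem (\cite{bes}, Chapter 10), the restricted holonomy group, being contained in $\Sp(n)$, equals $\Sp(n)$. So does the full holonomy group.

For the last assertion take $D=0$, so that $n=(g-1)\dim G$, and restrict Hitchin's metric to a neighbourhood of a generic fibre. \qed

\end{document}
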